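\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathbf{E}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Products of conjugacy class closures]{An elementary proof of
Crawley-Boevey's theorem on products of conjugacy class closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crawley-Boevey determined, in terms of a root system, when the identity is
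a product of matrices from given conjugacy class closures. We prove his
theorem by linear algebra and general position arguments, over any
algebraically closed field. Solutions are obtained by intersecting two
dense open subsets of a group, with no use of bundles or monodromy. His
theorem on indecomposable parabolic bundles is then a short consequence.
\end{abstract}
\maketitle

\section{Introduction}
Let $C_1,\dots,C_k$ ($k\ge1$) be conjugacy classes in $\GL_n(K)$, where $K$
is an algebraically closed field. When can one solve
\begin{equation}\label{e:prod}
A_1A_2\cdots A_k=1
\end{equation}
with each $A_i$ in the closure $\overline{C_i}$? For $K=\C$ this was answered by
Crawley-Boevey \cite{CB}, as an application of a theorem about parabolic
bundles. We give a direct proof of his answer, and obtain the theorem about
bundles from it.

Choose positive integers $w_i$ and scalars $\xi_{ij}\in K^*$ such that the
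polynomial $\prod_{j=1}^{w_i}(x-\xi_{ij})$ annihilates $C_i$. Let $\Gamma_w$
be the star with centre $0$ whose $i$th arm, read outwards, has vertices
$[i,1],\dots,[i,w_i-1]$, and let $I$ be its set of vertices. The
\emph{dimension vector} $\alpha\in\N^I$ of the classes is given by
\[
\alpha_0=n,\qquad
\alpha_{ij}=\rank\,(A_i-\xi_{i1})\cdots(A_i-\xi_{ij})\quad(A_i\in C_i).
\]
For an arbitrary $\alpha\in\Z^I$ we put $\alpha_{i0}=\alpha_0$ and
$\alpha_{i,w_i}=0$, and call the numbers $m_{ij}=\alpha_{i,j-1}-\alpha_{ij}$
its \emph{multiplicities}. It is \emph{strict} if none of them is negative.
The formula $\xi^{[\alpha]}=\prod_{i,j}\xi_{ij}^{m_{ij}}$ defines a
homomorphism $\Z^I\to K^*$.

Let $\epsilon_v$ ($v\in I$) be the standard basis of $\Z^I$. Define a
symmetric bilinear form and reflections by
$(\alpha,\epsilon_v)=2\alpha_v-\sum_u\alpha_u$, summed over the neighbours
$u$ of $v$, and $s_v\alpha=\alpha-(\alpha,\epsilon_v)\epsilon_v$. A nonzero
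$\alpha\in\N^I$ lies in the \emph{fundamental region} if
$(\alpha,\epsilon_v)\le0$ for all $v$. With $n=\alpha_0$, this reads
\begin{equation}\label{e:fund}
m_{i1}\ge m_{i2}\ge\dots\ge m_{i,w_i}\ge0\ \text{ for all $i$},\qquad
\sum_i(n-m_{i1})\ge2n,
\end{equation}
so such a vector is strict and its support is automatically connected.
Repeated reflections produce the \emph{real roots} from the $\epsilon_v$,
and the \emph{imaginary roots} from the fundamental region and its negative.
Roots in $\N^I$ are \emph{positive}. We use the standard fact that $s_v$
permutes the positive roots other than $\epsilon_v$
\cite[Chapters 3 and 5]{Kacbook}.

The following is \cite[Theorem 1.3]{CB} when $K=\C$.

\begin{thm}\label{t:main}
Equation \eqref{e:prod} is solvable with $A_i\in\overline{C_i}$ precisely
when $\alpha$ is a sum of positive roots $\beta$, each of which satisfies
$\xi^{[\beta]}=1$.
\end{thm}

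Now fix distinct points $D=(a_1,\dots,a_k)$ of the complex projective line.
A \emph{parabolic bundle} $\E$ of weight type $(D,w)$ is a holomorphic vector
bundle $E$ on $\PP^1$ together with flags
$E_{a_i}=E_{i0}\supseteq\dots\supseteq E_{i,w_i}=0$, and morphisms are
required to respect the flags. Its dimension vector has components $\rank E$
and $\dim E_{ij}$, and its degree is that of $E$. (A point with $w_i=1$
carries no data, so the assumption $k\ge1$ is harmless.) The second result
is \cite[Theorem 1.1]{CB}.

\begin{thm}\label{t:par}
Every indecomposable parabolic bundle of weight type $(D,w)$ has a strict
root as its dimension vector. Given a strict root $\alpha$ and an integer
$d$ such that $(\alpha,d)$ is indivisible in $\Z^I\oplus\Z$, some
indecomposable has dimension vector $\alpha$ and degree $d$. For a real root
$\alpha$ there is only one, up to isomorphism.
\end{thm}

The difficulty in Theorem~\ref{t:main} is to construct solutions in the
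fundamental region, and to do so for every $\xi$ with $\xi^{[\alpha]}=1$.
In \cite{CB} one first finds indecomposable parabolic bundles, using squid
algebras and Ringel's theory of tubular algebras, then equips them with
connections and takes monodromy. Katz's middle convolution \cite{Katz,DR}
extends this to all roots for generic $\xi$, and a second passage through
bundles deals with arbitrary $\xi$. Crawley-Boevey and Shaw \cite{CBS} recast
convolution as a reflection functor, which yields the necessity of the
condition algebraically. Theorem~\ref{t:par} has been reproved, without the
indivisibility hypothesis, by Hall algebra methods \cite{CBkac,DSX}.
Soibelman \cite{Soi} treats semisimple classes in part of the fundamental
region by means of the stack of parabolic bundles. In these approaches the
matrices still come from the Riemann--Hilbert correspondence.
Theorem~\ref{t:main} is also an ingredient in the solution of the
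Deligne--Simpson problem, through \cite{CBS}; see \cite{CBH,Hen,Shu} for the
completion of that solution. We know of no earlier proof valid in positive
characteristic.

Our construction rests on a simple observation: if
$x_1\cdots x_k=1=y_1\cdots y_k$, then suitable conjugates of the $x_i^{-1}y_i$
have product $1$. It turns the existence problem into the question of whether
a certain subset of a connected group meets one of its translates. That subset
contains a dense open set as soon as some tuple of flags of dimension $\alpha$
has only scalar endomorphisms. This covers the fundamental region apart from
four families, for which a cyclic shift is needed as well.

These arguments, in Sections~\ref{s:glue} and~\ref{s:iso}, are the new part of
the paper. They have antecedents in the fact that a connected group is the
product of any two dense open subsets \cite[\S1.3]{Borel}, in Fock and
Goncharov's study of local systems on a doubled surface \cite{FG}, and in
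Mellit's use of Bruhat cells to decompose character varieties \cite{Mellit}.
Sections~\ref{s:chain}, \ref{s:conv} and~\ref{s:fund} give short proofs of
known facts, which are credited where they occur. Theorem~\ref{t:main} is
proved in Section~\ref{s:proof}. Apart from basic algebraic geometry and the
fact about roots above, its proof quotes only the rank criterion for
degeneration of conjugacy classes. In Section~\ref{s:par} we deduce
Theorem~\ref{t:par}, passing between matrices and bundles as in \cite{CB}.

\section{Chains and conjugacy class closures}\label{s:chain}
All vector spaces are finite-dimensional. Call $X\in\GL(V)$ and $Y\in\GL(W)$
\emph{linked}, written $X\sim Y$, if there are linear maps $\phi:V\to W$ and
$\psi:W\to V$ with
\[
X=1+\psi\phi,\qquad Y=1+\phi\psi.
\]
Then $\phi X=Y\phi$, $X\psi=\psi Y$ and $\det X=\det Y$. Replacing $\psi$ by
$-X^{-1}\psi$ shows that $X^{-1}\sim Y^{-1}$. If $W=0$, being linked means
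that $X=1$.

In this section we fix one of the classes and drop the index $i$. A
\emph{chain} starting at $B$ is a sequence of operators $B_j\in\GL(V_j)$
($0\le j\le w$) with $B_0=B$, $\dim V_j=\alpha_j$ and
$\xi_j^{-1}B_{j-1}\sim\xi_j^{-1}B_j$ for $1\le j\le w$. For example, suppose
that $B\in\GL(V)$ admits a flag
\begin{equation}\label{e:flag}
V=V_0\supseteq\dots\supseteq V_w=0,\qquad \dim V_j=\alpha_j,\qquad
(B-\xi_j)V_{j-1}\subseteq V_j.
\end{equation}
Then the restrictions of $B$ form a chain, linked by the maps $\xi_j^{-1}B-1$
and the inclusions. The next lemma is a form of \cite[Theorem 2.1]{CB}; the
idea goes back to Kraft and Procesi \cite{KP}.

\begin{lem}\label{l:chain}
A matrix $B\in\GL_n(K)$ lies in $\overline C$ if and only if it starts a chain.
\end{lem}

\begin{proof}
Any $A\in C$ admits a flag \eqref{e:flag}, namely
$V_j=\Ima\,(A-\xi_1)\cdots(A-\xi_j)$. The existence of such a flag is a closed
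condition, since flag varieties are complete. Thus all elements of
$\overline C$ start chains.

Conversely, take a chain with linking maps $\phi_j,\psi_j$, and let $V_j^\mu$
be the generalized $\mu$-eigenspace of $B_j$. The linking maps respect these
spaces, and give isomorphisms between $V_{j-1}^\mu$ and $V_j^\mu$ when
$\mu\ne\xi_j$. Hence $\dim V^\mu_{j-1}-\dim V^\mu_j$ is $0$ for $\mu\ne\xi_j$,
and so is $\alpha_{j-1}-\alpha_j$ for $\mu=\xi_j$. In particular
$\dim V_j^\mu$ is the same for all chains. Now
\[
(B-\xi_1)\cdots(B-\xi_j)=\xi_1\cdots\xi_j\,\psi_1\cdots\psi_j\phi_j\cdots\phi_1
\]
has rank at most $\dim V_j^\mu$ on $V_0^\mu$, with equality for the chain
attached above to $A\in C$. This rank is that of $(B-\mu)^r$ on $V_0^\mu$,
where $r$ is the number of occurrences of $\mu$ among $\xi_1,\dots,\xi_j$,
and it is zero for $j=w$. Therefore $\rank(B-\mu)^r\le\rank(A-\mu)^r$ for all
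$\mu$ and $r$. By the theorem of Gerstenhaber and Hesselink \cite{Ger,Hes},
these inequalities are equivalent to $B\in\overline C$.
\end{proof}

\section{Convolution and reflections}\label{s:conv}
Given maps $\phi_i:V\to W_i$ and $\psi_i:W_i\to V$ for $1\le i\le r$, put
$W=\bigoplus_i W_i$ and assemble them into $\phi:V\to W$ and $\psi:W\to V$.
Let $N$ be the strictly upper triangular part of the block matrix
$\phi\psi=(\phi_i\psi_j)$. Multiplying out gives
\begin{equation}\label{e:cox}
(1+\psi_1\phi_1)\cdots(1+\psi_r\phi_r)
=1+\psi(1+N+N^2+\cdots)\phi=1+\psi(1-N)^{-1}\phi.
\end{equation}
If this product is $1$, then $\rank\phi+\rank\psi\le\dim W$. This is Scott's
inequality \cite{Scott}, which we write as
\begin{equation}\label{e:scott}
\dim\Ker\phi+\dim\Coker\psi\ge2\dim V-\dim W.
\end{equation}
Part (i) of the next lemma is middle convolution \cite{Katz,DR,CBS}.
Formula \eqref{e:cox} is a variant of the Killing--Coxeter identity, which is
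used in a similar way by Boalch \cite{Boalch}.

\begin{lem}\label{l:conv}
Suppose that $X_i\in\GL(V)$ is linked to $Y_i\in\GL(W_i)$, and that
$X_1\cdots X_r=\lambda1$ with $\lambda\in K^*$.

\textup{(i)} If $\lambda\ne1$, there are operators $X_i'\sim\lambda^{-1}Y_i$
on a space of dimension $\dim W-\dim V$ with $X_1'\cdots X_r'=\lambda^{-1}1$.

\textup{(ii)} If $\lambda=1$ and $\dim W<2\dim V$, there are operators
$X_i'\sim Y_i$ on a space of dimension $\dim V-1$ with $X_1'\cdots X_r'=1$.
\end{lem}

\begin{proof}
Let $\phi_i,\psi_i$ be the linking maps.

(i) By \eqref{e:cox}, the map $c=(\lambda-1)^{-1}(1-N)^{-1}\phi$ satisfies
$\psi c=1$. Thus $V'=\Ker\psi$ has the required dimension, and
$\psi'=1-c\psi$ projects $W$ onto $V'$. Let $\phi':V'\to W$ be the
restriction of $(\lambda^{-1}-1)(1-N)$. Then
\[
\phi'\psi'=(\lambda^{-1}-1)(1-N)+\lambda^{-1}\phi\psi.
\]
The diagonal blocks give $1+\phi'_i\psi'_i=\lambda^{-1}Y_i$, and the strictly
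upper triangular part is again $N$. By \eqref{e:cox}, the operators
$X'_i=1+\psi'_i\phi'_i$ have product $1+\psi'(1-N)^{-1}\phi'=\lambda^{-1}1$.

(ii) By \eqref{e:scott} there is a line in $\Ker\phi$ or a hyperplane
containing $\Ima\psi$. Factor out the line, or restrict to the hyperplane.
Neither operation changes the maps $\phi_i\psi_i$.
\end{proof}

To apply this at every vertex we use the following notion. Let
$\chi:\Z^I\to K^*$ be a homomorphism. A \emph{$\chi$-system} of dimension
$\alpha\in\N^I$ consists of spaces $V_v$ of dimension $\alpha_v$ and operators
$X_{vu}\in\GL(V_v)$, one for each ordered pair of adjacent vertices, with
\[
X_{vu}\sim X_{uv}^{-1},\qquad \prod_uX_{vu}=\chi(\epsilon_v)^{-1}1.
\]
The products are taken in a fixed order, which at the centre is the order of
the arms. Systems are representations of the multiplicative preprojective
algebra of \cite{CBS} with the linking maps forgotten. One can form direct
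sums of them, and taking determinants shows that $\chi(\alpha)=1$.

\begin{lem}\label{l:dict}
Let $\chi(\beta)=\xi^{[\beta]}$. A $\chi$-system of dimension $\alpha$ exists
if and only if \eqref{e:prod} has a solution in which each $A_i$ starts a
chain with parameters $\xi_{ij}$ and dimensions $\alpha_{ij}$.
\end{lem}

\begin{proof}
We have $\chi(\epsilon_0)=\prod_i\xi_{i1}$ and
$\chi(\epsilon_{[i,j]})=\xi_{i,j+1}/\xi_{ij}$. Given chains $(A_{ij})_j$ and
an edge from $u=[i,j-1]$ to $v=[i,j]$, where $[i,0]$ means $0$, put
\[
X_{uv}=\xi_{ij}^{-1}A_{i,j-1},\qquad X_{vu}=\xi_{ij}A_{ij}^{-1}.
\]
This is a system. Conversely, given a system, define the $A_{ij}$ by these
formulas and by $A_{i,w_i-1}=\xi_{i,w_i}1$. The relations at the vertices
$[i,j]$ say that the definitions agree, and the relation at $0$ says that
$A_{10}\cdots A_{k0}=1$.
\end{proof}

The first line of this proof also shows that every $\chi$ arises from some $\xi$.

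\begin{lem}\label{l:refl}
Suppose there is a $\chi$-system of dimension $\alpha$, and let $v\in I$.

\textup{(i)} If $\chi(\epsilon_v)\ne1$, there is a $\chi s_v$-system of
dimension $s_v\alpha$.

\textup{(ii)} If $\chi(\epsilon_v)=1$ and $(\alpha,\epsilon_v)>0$, there is a
$\chi$-system of dimension $\alpha-\epsilon_v$.
\end{lem}

\begin{proof}
Replace $V_v$ and the $X_{vu}$ using Lemma~\ref{l:conv}, with
$\lambda=\chi(\epsilon_v)^{-1}$, and multiply each $X_{uv}$ by $\lambda$. The
product at $v$ becomes $\lambda^{-1}=\chi(s_v\epsilon_v)^{-1}$, and the product
at a neighbour $u$ becomes
$\lambda\chi(\epsilon_u)^{-1}=\chi(s_v\epsilon_u)^{-1}$. In case (ii) we have
$\chi s_v=\chi$.
\end{proof}

\section{Gluing two factorizations of the identity}\label{s:glue}
Let $\alpha$ be strict, with $n=\alpha_0>0$, and put $G=\GL_n(K)$. The $i$th
\emph{standard flag} in $K^n$ has as its $j$th term the span of the first
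$\alpha_{ij}$ basis vectors. Let $P_i\subseteq G$ be its stabilizer, a group
of block upper triangular matrices, and let $U_i$ be the subgroup with identity
diagonal blocks. Their Lie algebras $\mathfrak p_i$ and $\mathfrak u_i$ are
orthogonal complements for the trace form on $\mathfrak{gl}_n$. Let $\Xi_i$ be
the diagonal matrix which acts as $\xi_{ij}$ on the $j$th successive quotient
of the flag. Thus $\prod_i\det\Xi_i=\xi^{[\alpha]}$.

A \emph{flagged solution} of dimension $\alpha$ is a solution of
\eqref{e:prod} with each $A_i$ conjugate to an element of $\Xi_iU_i$. Such
matrices admit flags \eqref{e:flag}, so they start chains and give a system.
Define
\begin{align*}
S&=\{g\in G^k:\det(g_1\cdots g_k)=1\},\\
Z&=\{g\in G^k:1\in g_1U_1\,g_2U_2\cdots g_kU_k\}\subseteq S,
\end{align*}
and write $g\Xi=(g_1\Xi_1,\dots,g_k\Xi_k)$.

\begin{lem}\label{l:glue}
If $g$ and $g\Xi$ both lie in $Z$, there is a flagged solution.
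\end{lem}

\begin{proof}
Choose $x_i\in g_iU_i$ and $y_i\in g_i\Xi_iU_i$ with
$x_1\cdots x_k=y_1\cdots y_k=1$. Put $h_i=x_1\cdots x_i$, so that $h_0=h_k=1$,
and let
\[
A_i=h_{i-1}y_ih_i^{-1}=h_i(x_i^{-1}y_i)h_i^{-1}.
\]
The first expression shows that $A_1\cdots A_k=1$. In the second,
$x_i^{-1}y_i\in U_i\Xi_iU_i=\Xi_iU_i$.
\end{proof}

A \emph{brick} of dimension $\alpha$ is a $k$-tuple of flags in $K^n$, with
terms of dimensions $\alpha_{ij}$, such that every endomorphism of $K^n$
preserving all the flags is a scalar. Three distinct lines in a plane are an
example.

\begin{lem}\label{l:open}
If there is a brick of dimension $\alpha$, then $Z$ contains a nonempty open
subset of $S$.
\end{lem}

\begin{proof}
The map $g\mapsto(g_1,\dots,g_{k-1},g_1\cdots g_k)$ identifies $S$ with the
smooth irreducible variety $G^{k-1}\times\SL_n(K)$, and identifies
$S_1=\{x:x_1\cdots x_k=1\}$ with $G^{k-1}\times\{1\}$. The set $Z$ is the image of
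\[
S_1\times U_1\times\dots\times U_k\to S,\qquad(x,u)\mapsto(x_1u_1,\dots,x_ku_k).
\]
It suffices to find a point $(x,1)$ at which the differential is surjective.
Its image contains the tangent space of $S_1$, so we need only consider the
component in $\SL_n(K)$.

Let $h_i\in G$ carry the $i$th standard flag to the $i$th flag of the brick.
Translating the brick, we may assume that $h_k=1$. Put $h_0=1$ and
$x_i=h_{i-1}^{-1}h_i$. The component in question is
\[
u\mapsto x_1u_1\cdots x_ku_k=(h_1u_1h_1^{-1})\cdots(h_ku_kh_k^{-1}),
\]
and its differential at $1$ has image $\sum_ih_i\mathfrak u_ih_i^{-1}$. The
orthogonal complement of this space is $\bigcap_ih_i\mathfrak p_ih_i^{-1}=K1$,
so the space is $\mathfrak{sl}_n$.
\end{proof}

\begin{thm}\label{t:brick}
If there is a brick of dimension $\alpha$, then there is a flagged solution of
dimension $\alpha$ for every $\xi$ with $\xi^{[\alpha]}=1$.
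\end{thm}

\begin{proof}
We have $\Xi\in S$, so $Z$ and $Z\Xi^{-1}$ both contain nonempty open subsets
of the irreducible variety $S$. They therefore meet, and Lemma~\ref{l:glue}
applies.
\end{proof}

\section{Bricks and the fundamental region}\label{s:fund}
We say that $\delta$ is \emph{affine} if there are positive integers $e_i$
such that the multiplicities on the $i$th arm are $\delta_0/e_i$, repeated
$e_i$ times and followed by zeros, where $\delta_0=\max_i e_i$ and the $e_i>1$
are, in some order,
\begin{equation}\label{e:list}
(2,2,2,2),\quad(3,3,3),\quad(2,4,4)\quad\text{or}\quad(2,3,6).
\end{equation}
This list gives all solutions of $\sum_i(1-1/e_i)=2$. An affine vector lies in
the fundamental region. It is indivisible, since on some arm all its nonzero
multiplicities are $1$. The next lemma is a special case of results of Kac
\cite{Kac}, and is proved, like them, by counting parameters.

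\begin{lem}\label{l:kac}
Let $\alpha$ be in the fundamental region. If there is no brick of dimension
$\alpha$, then $\alpha=m\delta$ with $\delta$ affine and $m\ge2$.
\end{lem}

\begin{proof}
Any subalgebra of $M_n(K)$ properly containing $K1$ has a nonscalar element
$\theta$ with $\theta^2=\theta$ or $\theta^2=0$. So every tuple of flags
$(V_{ij})$ of dimension $\alpha$ is preserved by such a $\theta$. The ranks
and nullities of $\theta$ on the $V_{ij}$ give a decomposition
$\alpha=\alpha'+\alpha''$ into strict vectors, with multiplicities
$m'_{ij},m''_{ij}$ and central components $n',n''>0$. We count the tuples
belonging to a given decomposition.

For either kind of $\theta$, the conjugacy class is determined by $n'$ and has
dimension $2n'n''$. Given $\theta$ and $V_{i,j-1}$, the subspace $V_{ij}$
depends on at most $m'_{ij}\alpha'_{ij}+m''_{ij}\alpha''_{ij}$ parameters.
If $\theta^2=\theta$, one just chooses subspaces of the two eigenspaces.
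If $\theta^2=0$, let $\theta_0$ be its restriction to $V_{i,j-1}$, and choose
in turn
\begin{itemize}
\item the image $L=\theta V_{ij}$ inside $\Ima\theta_0$, with
$m'_{ij}\alpha'_{ij}$ parameters;
\item the kernel $M=V_{ij}\cap\Ker\theta$ between $L$ and $\Ker\theta_0$, with
$m''_{ij}(\alpha''_{ij}-\alpha'_{ij})$ parameters;
\item the complement $V_{ij}/M$ to $(\Ker\theta_0)/M$ in $\theta_0^{-1}(L)/M$,
with $m''_{ij}\alpha'_{ij}$ parameters.
\end{itemize}
An unrestricted $V_{ij}\subseteq V_{i,j-1}$ has $m_{ij}\alpha_{ij}$ parameters,
so the loss on the $i$th arm is at least
\[
\sum_j(m'_{ij}\alpha''_{ij}+m''_{ij}\alpha'_{ij})=n'n''-\sum_jm'_{ij}m''_{ij}.
\]
As the finitely many decompositions account for all tuples, one of them satisfies
\begin{equation}\label{e:count}
2n'n''\ge\sum_i\Bigl(n'n''-\sum_jm'_{ij}m''_{ij}\Bigr).
\end{equation}
On the other hand, summing over the $j$ with $m_{ij}>0$, and using
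\eqref{e:fund} and then the Cauchy--Schwarz inequality, we get
\begin{equation}\label{e:cs}
\sum_jm'_{ij}m''_{ij}\le m_{i1}\sum_j\frac{m'_{ij}m''_{ij}}{m_{ij}}
=m_{i1}\Bigl(n'-\sum_j\frac{(m'_{ij})^2}{m_{ij}}\Bigr)\le m_{i1}\frac{n'n''}{n}.
\end{equation}
Thus the right side of \eqref{e:count} is at least
$\frac{n'n''}{n}\sum_i(n-m_{i1})\ge2n'n''$, and equality holds throughout.

Equality in the last step of \eqref{e:cs} gives $\alpha'=(n'/n)\alpha$. So
$\alpha$ is divisible, and $m'_{ij}m''_{ij}>0$ whenever $m_{ij}>0$. Equality
in the first step then shows that the nonzero $m_{ij}$ on the $i$th arm are
all equal, say to $n/e_i$. Finally $\sum_i(n-m_{i1})=2n$ becomes
$\sum_i(1-1/e_i)=2$. In each case of \eqref{e:list} the largest $e_i$ is
divisible by the others, so $\alpha$ is a multiple of an affine vector. It is
a proper multiple because it is divisible.
\end{proof}

\section{Multiples of an affine vector}\label{s:iso}
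\begin{thm}\label{t:iso}
If $\delta$ is affine, $m\ge1$ and $\xi^{[m\delta]}=1$, then there is a flagged
solution of dimension $m\delta$.
\end{thm}

We use the notation of Section~\ref{s:glue} for the vector $\delta$, so that
$n=\delta_0$. Let $T$ and $U$ be the groups of diagonal and upper unitriangular
matrices in $G$. Since \eqref{e:prod} is invariant under cyclic permutations,
we may number the arms so that $e_k=n$, that is, $U_k=U$.

Let $\rho$ be the permutation matrix which reverses the basis, let $\rho_i$
reverse it within each block of $P_i$, and put $\sigma_i=\rho\rho_i$. Then
\begin{equation}\label{e:bruhat}
U\sigma_iP_i\text{ is dense and open in }G,\qquad U\sigma_iU_i=U\sigma_iU.
\end{equation}
Indeed, $U\sigma_iP_i$ is an orbit containing the big Bruhat cell $U\rho TU$.
Also $\sigma_i$ is increasing on each block, so it conjugates the block
diagonal part of $U$ into $U$.

The permutation $\sigma_i$ has $\frac12n^2(1-1/e_i)$ inversions, and these
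numbers add up to $n^2$. Hence $\sigma=\sigma_1\cdots\sigma_k$ has sign
$(-1)^n$, and so \emph{$\sigma$ is not an $n$-cycle}.

Let $Q=U_1'\cdots U_k'$, where
$U_i'=(\sigma_1\cdots\sigma_i)U_i(\sigma_1\cdots\sigma_i)^{-1}$. Since $T$
normalizes each $U_i$,
\begin{equation}\label{e:mono}
g_1U_1\cdots g_kU_k=Q\,g_1\cdots g_k\qquad\text{whenever all }g_i\in\sigma_iT.
\end{equation}
Put $\Omega=\{t\in T:1\in Q\sigma t\}$ and $T'=\{t\in T:\det t=(-1)^n\}$.

\begin{lem}\label{l:torus}
$\Omega$ contains a nonempty open subset of $T'$.
\end{lem}

\begin{proof}
By Lemmas~\ref{l:kac} and~\ref{l:open}, $Z$ contains a nonempty open subset
$Z^\circ$ of $S$. Consider the tuples of the form
\[
g_i=p_{i-1}^{-1}u_i\sigma_ip_i\qquad(u_i\in U,\ p_i\in P_i,\ p_0=1).
\]
They are dense in $G^k$, as one sees from \eqref{e:bruhat} by choosing
$g_1,g_2,\dots$ in turn. Multiplying $g_k$ by a scalar preserves this form,
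and the tuples obtained from $Z^\circ$ by such multiplications include a
nonempty open subset of $G^k$. So some $g$ of this form lies in $Z^\circ$.

Write $p_k\in tU$ with $t\in T$. Using that $p_i$ normalizes $U_i$, and then
applying the equality in \eqref{e:bruhat} from left to right, we find
\begin{align*}
U\,g_1U_1\cdots g_kU_k&=U\sigma_1U_1\,u_2\sigma_2U_2\cdots u_k\sigma_ktU\\
&=U\sigma_1U\sigma_2U\cdots\sigma_ktU
=U\,\sigma_1U_1\sigma_2U_2\cdots\sigma_ktU_k.
\end{align*}
If a subset $M\subseteq G$ satisfies $MU=M$, then $1\in UM$ if and only if
$1\in M$. Hence, by \eqref{e:mono}, $g\in Z$ is equivalent to $t\in\Omega$.
In particular our $t$ lies in $\Omega\subseteq T'$. Now replace $p_k$ by
$p_kt'$, with $t'\in T\cap\SL_n(K)$. This replaces $t$ by $tt'$, and $g$
remains in $Z^\circ$ for $t'$ in an open neighbourhood of $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:iso}]
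Identify $K^{nm}$ with $K^n\otimes K^m$, and mark with a tilde the objects
belonging to $m\delta$. Thus $\tilde\sigma_i=\sigma_i\otimes1$ and
$\tilde\Xi_i=\Xi_i\otimes1$, while $\tilde U_i$ and $\tilde U'_i$ are obtained
from $U_i$ and $U'_i$ by allowing an arbitrary $m\times m$ block in each free
position. Define $\tilde Q$ and $\tilde\Omega$ as before. Formula
\eqref{e:mono} remains valid for these objects.

Choose a nonempty proper subset $J$ of $\{1,\dots,n\}$ which is stable under
$\sigma$. Write elements of $T$ as pairs $(x,y)$ of diagonal matrices indexed
by $J$ and its complement. A diagonal matrix $t\in\GL_{nm}(K)$ is a direct sum
of $m$ elements $(x_s,y_s)$ of $T$, which we index by $s\in\Z/m\Z$. We claim
that each of the following conditions implies $t\in\tilde\Omega$:
\[
\text{(a) }\ (x_s,y_s)\in\Omega\text{ for all }s;\qquad
\text{(b) }\ (x_{s+1},y_s)\in\Omega\text{ for all }s.
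\]
For (a), take direct sums. For (b), consider the block diagonal matrix whose
$j$th block is the cyclic shift of $K^m$ for $j\in J$, and is $1$ otherwise.
It normalizes each $\tilde U_i'$ and commutes with $\tilde\sigma$. Conjugation
by it therefore preserves $\tilde\Omega$, and this reduces (b) to (a).

Define $\tau\in T$ by $\sigma_1\Xi_1\cdots\sigma_k\Xi_k=\sigma\tau$. Its
determinant is $\omega=\xi^{[\delta]}$, and $\omega^m=1$. Let $\Theta$ be the
variety of those $t$ for which there is $z\in K^*$ with
\[
\det x_s=z\omega^s,\qquad\det y_s=(-1)^nz^{-1}\omega^{-s-1}\qquad(s\in\Z/m\Z).
\]
It is irreducible, having as free coordinates $z$ and all but one of the
entries of each $x_s$ and each $y_s$. Each of the $2m$ maps
\[
t\mapsto(x_{s+1},y_s),\qquad t\mapsto\tau\cdot(x_s,y_s)
\]
sends $\Theta$ onto $T'$. By Lemma~\ref{l:torus}, a general $t\in\Theta$ is
sent into $\Omega$ by all of them. Then $t\in\tilde\Omega$ by (b), and
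$(\tau\otimes1)t\in\tilde\Omega$ by (a). By \eqref{e:mono} this says that
$g=(\tilde\sigma_1,\dots,\tilde\sigma_{k-1},\tilde\sigma_kt)$ and $g\tilde\Xi$
both lie in $\tilde Z$. Now apply Lemma~\ref{l:glue}.
\end{proof}

\section{Proof of the theorem on matrices}\label{s:proof}
By Lemmas~\ref{l:chain} and~\ref{l:dict}, Theorem~\ref{t:main} is a special
case of the following.

\begin{thm}
Let $\alpha\in\N^I$. A $\chi$-system of dimension $\alpha$ exists if and only
if $\alpha$ is a sum of positive roots lying in $\Ker\chi$.
\end{thm}

\begin{proof}
We prove each implication for all $\chi$ by induction on $\sum_v\alpha_v$.
The case $\alpha=0$, with the empty sum, is trivial.

Suppose a system exists, so that $\chi(\alpha)=1$. If $\alpha$ is in the
fundamental region, it is itself a root. Otherwise choose $v$ with
$(\alpha,\epsilon_v)>0$. If $\chi(\epsilon_v)=1$, then Lemma~\ref{l:refl}(ii)
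and induction give a decomposition of $\alpha-\epsilon_v$, and we add
$\epsilon_v$ to it. If $\chi(\epsilon_v)\ne1$, then Lemma~\ref{l:refl}(i) and
induction express $s_v\alpha$ as a sum of positive roots in $\Ker(\chi s_v)$.
None of them is $\epsilon_v$, so applying $s_v$ gives the required
decomposition of $\alpha$.

For the converse we may assume, by taking direct sums, that $\alpha$ is a
positive root with $\chi(\alpha)=1$. If $\alpha=\epsilon_v$, take all operators
to be the identity. If $\alpha$ is in the fundamental region, write
$\chi(\beta)=\xi^{[\beta]}$. Then Lemma~\ref{l:kac} and
Theorems~\ref{t:brick} and~\ref{t:iso} provide a flagged solution, and hence a
system. In any other case there is a vertex $v$ with
$c=(\alpha,\epsilon_v)>0$, and $s_v\alpha$ is a smaller positive root. By
induction there is a $\chi s_v$-system of dimension $s_v\alpha$. If
$\chi(\epsilon_v)\ne1$, apply Lemma~\ref{l:refl}(i) to it. If
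$\chi(\epsilon_v)=1$, then $\chi s_v=\chi$, and we add $c$ copies of the system
of dimension $\epsilon_v$.
\end{proof}

\section{Proof of the theorem on parabolic bundles}\label{s:par}
Now $K=\C$. Given numbers $\zeta_{ij}\in\C$, put
$\zeta*[\alpha]=\sum_{i,j}\zeta_{ij}m_{ij}$. As in \cite{CB}, a
\emph{$\zeta$-connection} on $\E$ is a connection on $E$, holomorphic apart
from logarithmic poles on $D$, whose residues $R_i$ satisfy
$(R_i-\zeta_{ij})E_{i,j-1}\subseteq E_{ij}$. We need the analogue
\cite[Theorem 7.1]{CB} of Weil's criterion for the existence of a connection.
On the projective line it has a quick proof.

\begin{lem}\label{l:weil}
Let $\E$ have dimension vector $\alpha$ and degree $d$. If it has a
$\zeta$-connection, then $d+\zeta*[\alpha]=0$, and the corresponding equation
holds for every direct summand. Conversely, if $\E$ is indecomposable and
$d+\zeta*[\alpha]=0$, then it has a $\zeta$-connection.
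\end{lem}

\begin{proof}
Choose a coordinate with $\infty\notin D$, and use Grothendieck's theorem to
write $E=\bigoplus_s\OO(d_s\infty)$. Differentiation is a connection on $E$
whose only pole is logarithmic, at $\infty$, with residue $-\Delta$, where
$\Delta=\diag(d_s)$. To get a connection with residues $R_i$ on $D$ and no
other poles, we must add an endomorphism-valued $1$-form with at most simple
poles, having residue $R_i$ at $a_i$ and $\Delta$ at $\infty$. By Serre duality,
such a form exists if and only if
\begin{equation}\label{e:res}
\tr(\Delta f_\infty)+\sum_i\tr(R_if_{a_i})=0
\end{equation}
for all $f\in\End(E)$. For a $\zeta$-connection and $f=1$ this reads
$d+\zeta*[\alpha]=0$. A direct summand inherits a $\zeta$-connection by
composing with the inclusion and the projection. This proves the first assertion.

For the converse, fix $R_i$ with $(R_i-\zeta_{ij})E_{i,j-1}\subseteq E_{ij}$.
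We are free to add to $R_i$ any map $N_i$ with $N_iE_{i,j-1}\subseteq E_{ij}$
for all $j$. The functionals $f\mapsto\sum_i\tr(N_if_{a_i})$ form a subspace
of $\End(E)^*$ whose common kernel is $\End(\E)$, so they include every
functional vanishing on $\End(\E)$. It is therefore enough to check
\eqref{e:res} for $f\in\End(\E)$. Since $\E$ is indecomposable, such an $f$ is
a scalar plus a nilpotent, and scalars are covered by the hypothesis. If $f$
is nilpotent, it has trace zero on each $E_{i,j-1}/E_{ij}$, where $R_i$ acts
as a scalar, so $\tr(R_if_{a_i})=0$. Similarly $\tr(\Delta f_\infty)=0$, because
$f$ preserves the subbundles $\bigoplus_{d_s\ge e}\OO(d_s\infty)$ for $e\in\Z$.
\end{proof}

Let $\pi=\pi_1(\PP^1\setminus D)=\langle\gamma_1,\dots,\gamma_k\mid
\gamma_1\cdots\gamma_k=1\rangle$. We quote the Riemann--Hilbert correspondence
in the following form \cite[\S II.5]{Deligne}, \cite{Mal}. Fix for each $i$ a
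set of representatives for $\C/\Z$, and consider vector bundles with a
connection, logarithmic on $D$, whose residue $R_i$ has its eigenvalues in the
$i$th set. Monodromy is an equivalence between these and the finite-dimensional
representations of $\pi$, and $\gamma_i$ acts by a conjugate of
$\exp(-2\pi\sqrt{-1}\,R_i)$.

\begin{proof}[Proof of Theorem~\ref{t:par}]
Let $(\alpha,d)$ be indivisible, with $\alpha$ strict and nonzero. The group
$(\Z^I\oplus\Z)/\Z(\alpha,d)$ is free abelian, so it can be embedded in $\C$
with $(0,1)$ going to $1$. The embedding has the form
$(\beta,e)\mapsto e+\zeta*[\beta]$ for some $\zeta$. Put
$\xi_{ij}=\exp(-2\pi\sqrt{-1}\,\zeta_{ij})$. Then
\begin{equation}\label{e:gen}
\xi^{[\beta]}=1\iff\beta\in\Z\alpha.
\end{equation}
Taking $\beta=\epsilon_{[i,j]}+\dots+\epsilon_{[i,l-1]}$ shows that
$\xi_{ij}\ne\xi_{il}$ for $j<l$. Hence the residues of a $\zeta$-connection are
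diagonalizable, and the flags are recovered as sums of their eigenspaces. So
monodromy is an equivalence, preserving dimension vectors, between parabolic
bundles with a $\zeta$-connection and representations of $\pi$ in which each
$\gamma_i$ is diagonalizable with eigenvalues among the $\xi_{ij}$.

Suppose that $\alpha$ is a root. Since diagonalizable classes are closed,
Theorem~\ref{t:main} gives such a representation $X$ with dimension vector
$\alpha$. By Lemma~\ref{l:weil}, every direct summand of the corresponding
parabolic bundle has its pair of dimension vector and degree in $\Z(\alpha,d)$.
So this bundle has degree $d$ and is indecomposable. This proves existence.

Now let $\E$ be any indecomposable. Write its dimension vector and degree as
$r(\alpha,d)$, with $r\ge1$ and $(\alpha,d)$ indivisible, and choose $\zeta$ as
above. By Lemma~\ref{l:weil}, $\E$ has a $\zeta$-connection, whose monodromy
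$Y$ is indecomposable. By Theorem~\ref{t:main} and \eqref{e:gen}, some positive
multiple of $\alpha$ is a root. If that root is imaginary, then so is
$r\alpha$, because the inequalities defining the fundamental region are
homogeneous. Otherwise $\alpha$ itself is a real root, since real roots are
indivisible.

In the latter case take $X$ as above. It is irreducible, since the dimension
vector of any subrepresentation lies in $\Z\alpha$ by \eqref{e:gen}. Apply
\eqref{e:scott} to the representation $V=\Hom_\C(X,Y)$, with
$W_i=(\gamma_i-1)V$, $\phi_i=\gamma_i-1$ and $\psi_i$ the inclusion. As in the
usual proof of rigidity \cite[\S1.1]{Katz}, this gives
\begin{align*}
\dim\Hom_\pi(X,Y)+\dim\Hom_\pi(Y,X)
&\ge2r\alpha_0^2-r\sum_i\Bigl(\alpha_0^2-\sum_jm_{ij}^2\Bigr)\\
&=r(\alpha,\alpha)=2r.
\end{align*}
Thus $X^r$ is a subrepresentation or a quotient of $Y$, and comparing
dimensions gives $Y\cong X^r$. As $Y$ is indecomposable, $r=1$. So the dimension
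vector of $\E$ is the root $\alpha$, and $\E$ is isomorphic to the parabolic
bundle obtained from $X$, which also proves uniqueness.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Boalch} P. Boalch, \emph{From Klein to Painlev\'e via Fourier, Laplace
and Jimbo}, Proc. London Math. Soc. 90 (2005), 167--208.

\bibitem{Borel} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem{CB} W. Crawley-Boevey, \emph{Indecomposable parabolic bundles and the
existence of matrices in prescribed conjugacy class closures with product equal
to the identity}, Publ. Math. IH\'ES 100 (2004), 171--207; arXiv:math/0307246.

\bibitem{CBkac} W. Crawley-Boevey, \emph{Kac's Theorem for weighted projective
lines}, J. Eur. Math. Soc. 12 (2010), 1331--1345.

\bibitem{CBH} W. Crawley-Boevey and A. Hubery, \emph{The Deligne--Simpson
Problem}, arXiv:2509.11998.

\bibitem{CBS} W. Crawley-Boevey and P. Shaw, \emph{Multiplicative preprojective
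algebras, middle convolution and the Deligne--Simpson problem}, Adv. Math. 201
(2006), 180--208.

\bibitem{Deligne} P. Deligne, \emph{\'Equations diff\'erentielles \`a points
singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

\bibitem{DR} M. Dettweiler and S. Reiter, \emph{An algorithm of Katz and its
application to the inverse Galois problem}, J. Symbolic Comput. 30 (2000),
761--798.

\bibitem{DSX} R. Dou, J. Sheng and J. Xiao, \emph{Complex Lie algebras
corresponding to weighted projective lines}, arXiv:1004.0080.

\bibitem{FG} V. Fock and A. Goncharov, \emph{Symplectic double for moduli spaces
of $G$-local systems on surfaces}, Adv. Math. 300 (2016), 505--543.

\bibitem{Ger} M. Gerstenhaber, \emph{On nilalgebras and linear varieties of
nilpotent matrices, III}, Ann. of Math. 70 (1959), 167--205.

\bibitem{Hen} L. Hennecart, \emph{The Deligne--Simpson problem via 2-Calabi--Yau
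categories}, arXiv:2604.06991.

\bibitem{Hes} W. Hesselink, \emph{Singularities in the nilpotent scheme of a
classical group}, Trans. Amer. Math. Soc. 222 (1976), 1--32.

\bibitem{Kac} V. G. Kac, \emph{Infinite root systems, representations of graphs
and invariant theory}, Invent. Math. 56 (1980), 57--92; \emph{II}, J. Algebra 78
(1982), 141--162.

\bibitem{Kacbook} V. G. Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed.,
Cambridge Univ. Press, 1990.

\bibitem{Katz} N. M. Katz, \emph{Rigid local systems}, Princeton Univ. Press, 1996.

\bibitem{KP} H. Kraft and C. Procesi, \emph{Closures of conjugacy classes of
matrices are normal}, Invent. Math. 53 (1979), 227--247.

\bibitem{Mal} B. Malgrange, \emph{Regular connections, after Deligne}, in
A. Borel et al., Algebraic $D$-modules, Academic Press, 1987.

\bibitem{Mellit} A. Mellit, \emph{Cell decompositions of character varieties},
arXiv:1905.10685.

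\bibitem{Scott} L. L. Scott, \emph{Matrices and cohomology}, Ann. of Math. 105
(1977), 473--492.

\bibitem{Shu} C. Shu, \emph{The tame Deligne--Simpson problem}, arXiv:2509.11841.

\bibitem{Soi} A. Soibelman, \emph{The moduli stack of parabolic bundles over the
projective line, quiver representations, and the Deligne--Simpson problem},
arXiv:1310.1144.
\end{thebibliography}

\end{document}
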